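\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Frobenius direct images over surfaces]
{A short proof of the stability of Frobenius direct images over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth projective surface in characteristic $p>0$ whose
cotangent bundle is semistable of positive slope. Liu and Zhou showed
that the Frobenius direct image of a semistable (resp.\ stable) bundle
of rank $r$ is semistable (resp.\ stable) if $p\geq r(r-1)^2+1$.
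We give a short, self-contained proof, which works for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $X$
be a smooth polarized projective variety over $k$, with relative
Frobenius morphism $F:X\to X_1$. We are concerned with the question of
whether $F_*W$ inherits slope semistability or stability (Definition
\ref{def:slope}) from a vector bundle $W$ on $X$.

On curves of genus at least $2$ the answer is yes. Semistability is due
to Mehta and Pauly \cite{MP} and to Sun, who also proved stability
\cite{Sun0,Sun1}. In higher dimension, Sun \cite{Sun1} bounded the
instability of $F_*W$ in terms of that of the bundles
$W\otimes\mathrm T^{\ell}(\Omega^1_X)$, where $\mathrm T^{\ell}$ is the
truncated symmetric power; see also \cite{LY}. For surfaces with
$\Omega^1_X$ semistable of positive slope, line bundles were treated by
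Kitadai and Sumihiro \cite{KS} and by Sun \cite{Sun2}. Liu and Zhou then
treated rank $2$ for $p\geq5$ \cite{LZ2}, and rank $r$ for
$p\geq r(r-1)^2+1$ \cite[Theorem 1]{LZ}. We give a simpler proof of
their theorem, in which no condition on $p$ is needed.

\begin{thm}\label{thm:main}
Suppose that $X$ is a smooth projective surface over $k$, and that
$\Omega^1_X$ is semistable with $\mu(\Omega^1_X)>0$. If a vector bundle
$W$ on $X$ is semistable (resp.\ stable), then so is $F_*W$.
\end{thm}

The proof in \cite{LZ} estimates how unstable the bundles
$W\otimes\mathrm T^{\ell}(\Omega^1_X)$ can be. It uses the tensor
product theorem of Ilangovan--Mehta--Parameswaran, the semistability of
$\Sym^{\ell}(\Omega^1_X)$ for $\ell<p$, a bound for the instability of
$F^*\Omega^1_X$, and a convexity argument. The estimate is weighed
against Sun's inequalities between ranks in complementary degrees, and
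an extremal case is handled separately. We need none of these steps,
because we only ever estimate slopes in twists by line bundles.

The idea is as follows. On $\pi:Y=\mathbb P(\Omega^1_X)\to X$, the bundle
$\pi^*\Omega^1_X$ is an extension of a line bundle $B$ by a line bundle
$A$. Hence $\pi^*F^*F_*W$ has a filtration with quotients
$$\pi^*W\otimes A^a\otimes B^b\qquad(0\leq a,b\leq p-1).$$
A subsheaf of $F_*W$ induces subsheaves of these quotients, whose ranks
are non-increasing in $a$ and in $b$ (Lemma \ref{lem:filtration}). We
extend the degree from $X$ to $Y$ in such a way that $A$ and $B$ have
positive degree and $\pi^*W$ is semistable (Lemmas \ref{lem:effective}
and \ref{lem:pullback}). Sun's count for curves
\cite[Section 2]{Sun0}, applied once in each index, then proves the
theorem.

The new step is the passage to $Y$ with this degree; the techniques have
familiar sources. The filtration refines the canonical filtration of
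\cite{JRXY,Sun1} by taking leading terms, as one does for generic initial
ideals. Slopes with respect to a movable curve class come from
\cite{CP,GKP}; see \cite{JLR} for an account in all characteristics.
Lemma \ref{lem:effective} resembles the classical bounds for curves on a
ruled surface \cite[V.2]{Ha}. Lemma \ref{lem:pullback} is a variant of
the descent argument in the Grauert--M\"ulich theorem
\cite[Section 3.1]{HL}. No result of these works is assumed below, apart
from textbook facts.

\section{Preliminaries}

From now on $X$ is a smooth projective surface with an ample divisor $H$.
For a coherent sheaf $\sE$ on $X$ put $\deg\sE=c_1(\sE)\cdot H$. On $X_1$
we use the base change of $H$, so that $F^*$ multiplies degrees by $p$.

\begin{defn}\label{def:slope}
The slope of a nonzero torsion free sheaf $\sE$ is
$\mu(\sE)=\deg\sE/\rk\sE$. We call $\sE$ semistable (resp.\ stable) if
$\mu(\sE')\leq\mu(\sE)$ (resp.\ $\mu(\sE')<\mu(\sE)$) whenever
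$\sE'\subset\sE$ and $0<\rk\sE'<\rk\sE$.
\end{defn}

Let $\mathrm T=\bigoplus_{\ell}\mathrm T^{\ell}$ be the quotient of
$\Sym(\Omega^1_X)$ by the ideal generated by the $p$-th powers of local
$1$-forms. In a local basis $x,y$ of $\Omega^1_X$ we have
$$\mathrm T=\sO_X[x,y]/(x^p,y^p).$$
The partial derivatives $\partial/\partial x$ and $\partial/\partial y$
act $\sO_X$-linearly on $\mathrm T$, and hence on $W\otimes\mathrm T$ for
any vector bundle $W$. A change of basis replaces them by linear
combinations of themselves.

We use the canonical filtration in the following form (see
\cite[Theorem 3.7]{Sun1} and \cite[Section 4]{Sun2}), and include the
proof.

\begin{thm}[Sun]\label{thm:canonical}
The bundle $V=F^*F_*W$ has a finite decreasing filtration with
$\gr V\cong W\otimes\mathrm T$ as graded sheaves. For any subsheaf
$\sE\subset F_*W$, the induced graded subsheaf
$\gr(F^*\sE)\subset W\otimes\mathrm T$ is closed under the partial
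derivatives.
\end{thm}

\begin{proof}
The sheaf $V=\sO_X\otimes_{\sO_{X_1}}W$ is a module over
$\sO_X\otimes_{\sO_{X_1}}\sO_X$. Filter it by the submodules $I^{\ell}V$,
where $I$ is the kernel of the multiplication map to $\sO_X$. If
$t_1,t_2$ are \'etale local coordinates, then $I$ is generated by the
elements $\alpha_i=t_i\otimes1-1\otimes t_i$. They satisfy
$\alpha_i^p=0$, and
$$V=\bigoplus_{0\leq a,b\leq p-1}\alpha_1^a\alpha_2^b\,(1\otimes W).$$
So the canonical identifications $V/IV=W$ and $I/I^2=\Omega^1_X$, with
$\alpha_i\mapsto dt_i$, give $\gr V\cong W\otimes\mathrm T$. The operator
$(\partial/\partial t_i)\otimes1$ preserves
$F^*\sE=\sO_X\otimes_{\sO_{X_1}}\sE$, and it acts on the displayed sum as
$\partial/\partial\alpha_i$. This gives the second assertion.
\end{proof}

Let $\pi:Y=\mathbb P(\Omega^1_X)\to X$ be the bundle of rank one
quotients of $\Omega^1_X$. With $B=\sO_Y(1)$, we have
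\begin{equation}\label{eq:taut}
0\to A\to\pi^*\Omega^1_X\to B\to0,\qquad
\Omega^1_{Y/X}\cong A\otimes B^{-1}.
\end{equation}

\begin{lem}\label{lem:filtration}
For any subsheaf $\sE\subset F_*W$, the sheaf $\pi^*F^*\sE$ has a
filtration with quotients
$$W_{a,b}\otimes A^a\otimes B^b\qquad(0\leq a,b\leq p-1),$$
where the subsheaves $W_{a,b}\subset\pi^*W$ satisfy
$$W_{a,b}\subset W_{a-1,b}\quad(a\geq1),\qquad
W_{a,b}\subset W_{a,b-1}\quad(b\geq1).$$
Moreover, $W_{0,0}=\pi^*W'$ for a subsheaf $W'\subset W$. If $\sE=F_*W$,
then every $W_{a,b}$ equals $\pi^*W$.
\end{lem}

\begin{proof}
Choose a local basis $x,y$ of $\pi^*\Omega^1_X$ such that $x$ generates
$A$. Filter $\pi^*\mathrm T^{\ell}$ by divisibility by powers of $x$.
This filtration does not depend on the basis, and its quotients are the
line bundles $A^a\otimes B^b$ with $a+b=\ell$ and $0\leq a,b\leq p-1$.

Since $\pi$ is flat, Theorem \ref{thm:canonical} now gives a filtration
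of $\pi^*V$ with quotients $\pi^*W\otimes A^a\otimes B^b$. Intersecting it
with $\pi^*F^*\sE$ defines the $W_{a,b}$. In particular, $W_{0,0}$ is the
pullback of the image $W'$ of $F^*\sE\to W$.

A germ $w$ of $\pi^*W$ lies in $W_{a,b}$ exactly when
$\pi^*\gr(F^*\sE)$ contains a homogeneous germ of the form
$$w\,x^ay^b+(\text{terms divisible by }x^{a+1}).$$
Applying $\partial/\partial x$ gives $aw\in W_{a-1,b}$ if $a\geq1$.
Applying $\partial/\partial y$ gives $bw\in W_{a,b-1}$ if $b\geq1$. The
inclusions follow, since $1,\dots,p-1$ are invertible in $k$.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $\Omega^1_X$ is semistable and $d=K_X\cdot H>0$.
For divisor classes $L,M$ on the threefold $Y$, write
$(L,M)=L\cdot M\cdot\pi^*H$. By \eqref{eq:taut} we have $A+B=\pi^*K_X$
and $A\cdot B=\pi^*c_2(\Omega^1_X)$. Also, $B$ has degree $1$ on the
fibres of $\pi$. Hence, for a line bundle $N$ on $X$,
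\begin{equation}\label{eq:numbers}
\begin{gathered}
(A,B)=0,\qquad (B,B)=-(A,A)=d,\\
(B,\pi^*N)=-(A,\pi^*N)=\deg N,\qquad(\pi^*N,\pi^*N)=0.
\end{gathered}
\end{equation}
Define the degree of a coherent sheaf $\sG$ on $Y$ by
$$\deg\sG=\tfrac13\,(c_1(\sG),\,2B-A),$$
and put $\mu(\sG)=\deg\sG/\rk\sG$ when $\rk\sG>0$. Then $\pi^*$ preserves
degrees, and
\begin{equation}\label{eq:degrees}
\deg A=\frac d3,\qquad \deg B=\frac{2d}3,\qquad
\deg\Omega^1_{Y/X}=-\frac d3.
\end{equation}

\begin{lem}\label{lem:effective}
If $D$ is an effective divisor on $Y$, then $\deg\sO_Y(D)\geq0$.
\end{lem}

\begin{proof}
We may assume that $D$ is a prime divisor. Write
$\sO_Y(D)=B^n\otimes\pi^*N^{-1}$, where $n\geq0$, and put $e=\deg N$. We
must show that $e\leq2nd/3$. The equation of $D$ is a nonzero map
$N\to\Sym^n(\Omega^1_X)$. Thus $e\leq0$ if $n=0$, and $e\leq d/2$ if
$n=1$, by the semistability of $\Omega^1_X$.

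Let $n\geq2$. Since $D$ is generically smooth over $k$, the conormal map
$\sO_D(-D)\to\Omega^1_Y|_D$ is nonzero. The filtration
$A\subset\pi^*\Omega^1_X\subset\Omega^1_Y$ has quotients $A$, $B$ and
$A\otimes B^{-1}$. For one of these three line bundles $L$, we therefore
get a nonzero section of $L(D)|_D$. As $\pi^*H$ is nef, this gives
$-(D,D)\leq(L,D)$. By \eqref{eq:numbers},
$$n(2e-nd)\leq\max\{e,\ nd-e,\ 2e-nd\}.$$
If $e>2nd/3$, then $2(2e-nd)>e>nd-e$ and $e>0$. The left side would then
exceed all three numbers on the right, a contradiction.
\end{proof}

\begin{lem}\label{lem:pullback}
If $W$ is semistable, then every nonzero subsheaf of $\pi^*W$ has slope
at most $\mu(W)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:effective}, applied to determinants, an inclusion
$\sG\subset\sG'$ of torsion free sheaves of equal rank implies
$\deg\sG\leq\deg\sG'$. Embed $W$ in a direct sum of copies of a line
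bundle $N$. A subsheaf of $\pi^*W$ of rank $s>0$ projects injectively to
some $\pi^*N^{\oplus s}$, so its slope is at most $\deg N$. Since degrees
lie in $\frac13\mathbb Z$, these slopes have a maximum $\lambda$. Choose
$\sG\subset\pi^*W$ of slope $\lambda$ and of the largest possible rank.
After saturating $\sG$, we may assume that $\sQ=\pi^*W/\sG$ is torsion
free.

By this choice, nonzero torsion free quotients of $\sG$ have slope at
least $\lambda$, and nonzero subsheaves of $\sQ$ have slope less than
$\lambda$. Since $\deg\Omega^1_{Y/X}<0$, it follows that
\begin{equation}\label{eq:hom}
\Hom\bigl(\sG,\ \sQ\otimes(\Omega^1_{Y/X})^{\otimes m}\bigr)=0
\qquad(m\geq0).
\end{equation}

Let $q_1,q_2:Y\times_XY\to Y$ be the projections, and consider
$$\varphi:\ q_1^*\sG\hookrightarrow q_1^*\pi^*W=q_2^*\pi^*W
\twoheadrightarrow q_2^*\sQ.$$
The diagonal is a divisor in the smooth variety $Y\times_XY$, and its
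ideal $J$ satisfies $J/J^2=\Omega^1_{Y/X}$. Suppose that $\varphi\neq0$.
As $q_2^*\sQ$ is torsion free, Krull's intersection theorem gives a
largest $m\geq0$ such that the image of $\varphi$ lies in $J^mq_2^*\sQ$.
Reducing modulo $J^{m+1}q_2^*\sQ$, we obtain on the diagonal a nonzero
map $\sG\to\sQ\otimes(\Omega^1_{Y/X})^{\otimes m}$. This contradicts
\eqref{eq:hom}.

Thus $q_1^*\sG\subset q_2^*\sG$, and equality holds by symmetry. By
faithfully flat descent, $\sG$ is the pullback of a subsheaf of $W$.
Therefore $\lambda\leq\mu(W)$.
\end{proof}

It remains to add up degrees.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be semistable of rank $r$, and let $\sE\subset F_*W$ satisfy
$0<\rk\sE<p^2r$. Put $r_{a,b}=\rk W_{a,b}$ and $c=(p-1)/2$. Lemma
\ref{lem:filtration} and \eqref{eq:degrees} give
$$\rk\sE=\sum_{a,b}r_{a,b},\qquad
p\deg\sE=\sum_{a,b}\Bigl(\deg W_{a,b}+\frac d3(a+2b)\,r_{a,b}\Bigr).$$
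The same formulas for $F_*W$ itself give $p\,\mu(F_*W)=\mu(W)+cd$. Hence
\begin{equation}\label{eq:count}
\begin{aligned}
p\rk(\sE)\bigl(\mu(F_*W)-\mu(\sE)\bigr)
={}&\sum_{a,b}\bigl(r_{a,b}\,\mu(W)-\deg W_{a,b}\bigr)\\
&+\frac d3\sum_{a,b}(c-a)\,r_{a,b}
+\frac{2d}3\sum_{a,b}(c-b)\,r_{a,b}.
\end{aligned}
\end{equation}
Each term of the first sum is nonnegative by Lemma \ref{lem:pullback}.
For any sequence $s_0\geq\dots\geq s_{p-1}$, we have
$$\sum_{i=0}^{p-1}(c-i)s_i=\sum_{0\leq i<c}(c-i)(s_i-s_{p-1-i})\geq0,$$
with equality only if the sequence is constant. By Lemma
\ref{lem:filtration}, this applies to every row and every column of
$(r_{a,b})$. So the other two sums in \eqref{eq:count} are nonnegative as
well, and $F_*W$ is semistable.

Suppose that $\mu(\sE)=\mu(F_*W)$, so that all three sums vanish. The
vanishing of the last two shows that all the $r_{a,b}$ equal one number
$s$. Since $\rk\sE=p^2s$, we have $0<s<r$. The vanishing of the first sum
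gives $\mu(W_{0,0})=\mu(W)$. But $W_{0,0}=\pi^*W'$, so $W'\subset W$ has
rank $s$ and slope $\mu(W)$. Thus $W$ is not stable. Consequently, $F_*W$
is stable whenever $W$ is.
\end{proof}

\begin{rmk}
The Frobenius twists of $X$ satisfy the same hypotheses as $X$, and
Theorem \ref{thm:main} puts no restriction on the rank. It can therefore
be iterated: if $W$ is semistable (resp.\ stable), then so is its direct
image under every iterate of the relative Frobenius morphism.
\end{rmk}

\end{document}
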